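# Loss-independent homodyne detection of entanglement generated by photon subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon subtraction is a standard source of non-Gaussian entanglement, but the witnesses designed for it typically fail at moderate losses. We derive a necessary and sufficient separability condition for photon-subtracted squeezed states of arbitrary purity, with any number of modes and of subtracted photons. Delocalized subtraction entangles two independent Gaussian beams exactly when both are squeezed, and this entanglement survives every loss below 100%. We also decide, for every two-mode Gaussian input, whether the output is entangled in all mode bases. Finitely many homodyne settings always suffice to certify these properties. When the subtraction does not factorize over the partitions under test, the witness can be chosen with a value independent of the losses.

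## I. Introduction

Entanglement between modes of light is a basic resource of continuous-variable quantum technologies. For Gaussian states it is read from the covariance matrix [1,2], and a change of mode basis always removes it. Non-Gaussian states can be entangled in every mode basis [3]. Such *mode-intrinsic* entanglement is needed for a computational advantage in a class of bosonic sampling problems [4]. Photon subtraction is an experimentally established route to non-Gaussian entangled states [5,6].

Barral *et al.* [7] adapted a Fisher-information witness [8] to homodyne data from these states. For one subtracted photon it tolerates about 15% of losses with in-phase squeezing, and about 5% with in-quadrature squeezing. For a two-photon state that escapes Gaussian criteria it tolerates about 30%. It reaches much higher losses for some weakly squeezed two-photon states, in a regime where Gaussian criteria also work. The authors proposed certification in every mode basis as the next goal.

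This goal has since been approached with a metrological witness of low loss resilience [9], and with fidelity witnesses that need a minimal transmission [10]. For a fixed partition, new homodyne and phase-space criteria have been benchmarked on lossy examples [11,12]. Exact characterizations are available for pure states [3,13–15]. For mixed states, it is known that subtraction from classical light creates no entanglement [16], and that a Gaussian state with a negative partial transpose keeps it under polynomial operations [15,17]. Whether subtraction from a mixed Gaussian state gives mode-intrinsic entanglement was left open in Ref. [3].

Here we solve the mixed-state problem for squeezed inputs and remove the loss thresholds from the detection. The idea is that photon subtraction imprints zeros on a Fourier transform of the Bargmann function. Losses do not fill these zeros, and the pure states of any decomposition must share them.

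Section II sets up the homodyne protocol. Section III gives the separability criterion, and Section IV the witnesses. Section V treats finite samples and experimental imperfections, and Section VI concludes. The proofs are in the Supplementary Material.

## II. Entanglement detection via homodyne moments and postprocessing

We consider $N\ge2$ modes with $a_j=(x_j+ip_j)/2$, so that the vacuum covariance matrix is $\mathbb 1$. A *splitting* is an orthonormal mode basis together with a partition of its modes into at least two groups. For a closed family $\mathcal S$ of splittings, a *product vector* is a vector that factorizes over at least one member of $\mathcal S$. We write $\mathrm{Sep}(\mathcal S)$ for the trace-norm closed convex hull of these pure states, with $\mathrm{Sep}(\emptyset)=\emptyset$.

Three choices are of particular interest:

- A single splitting gives ordinary separability.
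- All bipartitions of one basis give biseparability, whose failure is genuine multipartite entanglement.
- All bases, each split into single modes, give the mixtures of passively separable states. We call the states outside this set mode-intrinsically entangled. This is the definition of Ref. [10], and it implies entanglement in every basis.

The closed convex hull of a closed set of states consists of the barycentres of probability measures on that set [18]. Every state of $\mathrm{Sep}(\mathcal S)$ is therefore an integral over product vectors.

The parties measure the normally ordered moments of their state $\sigma$ and arrange them as a matrix in the Fock basis,

$$
\langle \mathbf j|M(\sigma)|\mathbf k\rangle=\frac{\langle a^{\dagger\mathbf k}a^{\mathbf j}\rangle_\sigma}{\sqrt{\mathbf j!\,\mathbf k!}} .\tag{1}
$$

The block with at most $d$ photons requires only $d+1$ homodyne phases per mode [19,20]. Indeed, let $\xi_\theta=ae^{-i\theta}+a^\dagger e^{i\theta}$ and $\theta_l=\pi l/(d+1)$. The Hermite polynomial $\mathrm{He}_m(\xi_\theta)$ equals the normally ordered power $:\!\xi_\theta^m\!:$, so for $j,k\le d$

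$$
a^{\dagger k}a^j=\binom{j+k}{j}^{-1}\frac1{d+1}\sum_{l=0}^d e^{i(j-k)\theta_l}\,\mathrm{He}_{j+k}(\xi_{\theta_l}).\tag{2}
$$

A lossy linear network acts as $a\to Ta+\text{vacuum}$, where we take $T$ to be invertible. Uniform losses $\eta<1$ correspond to $T=\sqrt{1-\eta}\,\mathbb 1$. The vacuum terms do not contribute to Eq. (1), so

$$
M(\sigma_T)=\Gamma_T\,M(\sigma)\,\Gamma_T^\dagger,\tag{3}
$$

where $\Gamma_T$ acts as $T^{\otimes n}$ on the $n$-photon sector. In particular, $M$ transforms like a density matrix under changes of mode basis. It is positive, being a Gram matrix, and it is a tensor product whenever $\sigma$ is.

Let $W$ be a Hermitian matrix, supported on at most $d$ photons, with $\langle\psi|W|\psi\rangle\ge0$ for all product vectors. It follows that

$$
E=-\mathrm{Tr}[W M(\sigma)]>0\quad\Longrightarrow\quad\sigma\notin\mathrm{Sep}(\mathcal S).\tag{4}
$$

The only assumption on $\sigma$ is that its $d$-th photon-number moment is finite.

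We call $T$ *compatible* with $\mathcal S$ if it acts separately on the groups of every splitting in $\mathcal S$. Uniform losses are always compatible, and unequal local losses are compatible with a fixed basis. In this case $W_T=(\Gamma_T^{-1})^\dagger W\Gamma_T^{-1}$ is again nonnegative on product vectors. By Eq. (3) it gives **the same value of $E$** on the lossy state. Since $W_T$ is a valid witness for any compatible $T$, a wrong estimate of the losses cannot produce a false positive.

For two parties, a well-known loss-invariant test of this kind is the Hillery–Zubairy inequality [21,22]. If $f_0,f_1$ are polynomials in $a_A$ and $g_0,g_1$ are polynomials in $a_B$, two applications of the Cauchy–Schwarz inequality show that separable states obey

$$
\mathcal R\equiv\frac{|\langle f_0^\dagger f_1\,g_1^\dagger g_0\rangle|^2}{\langle f_0^\dagger f_0\,g_0^\dagger g_0\rangle\,\langle f_1^\dagger f_1\,g_1^\dagger g_1\rangle}\le1 .\tag{5}
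$$

These tests can only detect entanglement that survives all losses, which is a strong requirement. We now show that photon-subtracted states meet it.

## III. Application to photon-subtracted states

Let $\rho_G$ be a Gaussian state with covariance matrix $V$. It may be mixed, correlated and displaced. For a polynomial $P$ in the annihilation operators we consider

$$
\rho=\mathcal N^{-1}P(a)\,\rho_G\,P(a)^\dagger,\qquad \mathcal N>0 .\tag{6}
$$

Subtracting $n$ photons corresponds to a product of $n$ linear forms.

The uncertainty relation allows at most $N$ eigenvalues of $V$ to lie below 1. We call $\rho_G$ *fully squeezed* if there are exactly $N$. Any product of $N$ squeezed modes is fully squeezed, whatever their purities.

Losses preserve the form (6), with the replacements [23]

$$
P(a)\to P(T^{-1}a),\qquad V-\mathbb 1\to T_{\mathbb R}(V-\mathbb 1)T_{\mathbb R}^{\mathsf T},\tag{7}
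$$

where $T_{\mathbb R}$ is the phase-space form of $T$. The first rule holds because $T^{-1}a_{\rm out}$ and $a_{\rm in}$ differ by operators that annihilate the vacuum of the environment. The second is a congruence, so a fully squeezed state remains fully squeezed.

### A. Separability criterion

Let $\mathcal S_P$ be the set of splittings in $\mathcal S$ over which $P$ factorizes, with one polynomial per group. This set is closed.

**Theorem 1.**

*(a) If $\rho_G$ is fully squeezed, then for every closed family $\mathcal S$*

$$
\rho\in\mathrm{Sep}(\mathcal S)\iff\rho_G\in\mathrm{Sep}(\mathcal S_P).\tag{8}
$$

*In particular, $\rho\notin\mathrm{Sep}(\mathcal S)$ if $P$ factorizes over no member of $\mathcal S$.*

*(b) If $\rho_G$ is not fully squeezed, there is a mode basis in which $\rho$ is separable between one mode and the others, for every $P$.*

The proof is in Sections S1–S3.

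### B. Independent inputs

Let Alice and Bob prepare independent single-mode Gaussian states. If one of them is not squeezed, it is a mixture of coherent states. Its annihilation operator then acts as a number on each term of the mixture, and $\rho$ is separable. Otherwise Theorem 1(a) applies, and we obtain the following result.

**Corollary 1.** *For two independent Gaussian inputs, $\rho$ is entangled if and only if both inputs are squeezed below the vacuum level and $P$ is not of the form $P_A(a_A)P_B(a_B)$. It then remains entangled under all local losses $\eta_A,\eta_B<1$.*

The states of Ref. [7] are given by

$$
P=\prod_{j=1}^n(\cos\phi_j\,a_A+\sin\phi_j\,a_B),\qquad V=\mathrm{diag}(e^{-2r_A},e^{2r_A},e^{-2r_B},e^{2r_B}).\tag{9}
$$

For $r_Ar_B\ne0$ they are entangled at every loss, as soon as one $\phi_j$ is not a multiple of $\pi/2$.

The same argument applies to $N$ independent inputs. The output is genuinely multipartite entangled if and only if all inputs are squeezed and $P$ factorizes over no bipartition. Local losses again play no role.

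### C. Entanglement in every mode basis

Suppose that a nonconstant two-mode polynomial factorizes in some orthonormal basis. Its zero set is then a union of lines parallel to the axes, so the basis is unique up to phases and ordering. Theorem 1 thus settles the two-mode problem completely.

**Corollary 2.** *Let $\rho_G$ be any two-mode Gaussian state, and let $P$ be nonconstant. Then $\rho$ is mode-intrinsically entangled if and only if $\rho_G$ is fully squeezed and one of the following holds:*

1. *$P$ factorizes in no orthonormal basis;*
2. *$\rho_G$ is entangled in the basis where $P$ factorizes.*

*Otherwise $\rho$ is separable in a single basis.*

The second condition is decided by Simon's criterion [1]. Take the inputs of Eq. (9) with $r_Ar_B\neq0$ and uniform losses $\eta<1$. Subtract one or more photons, each from the mode $\phi$ or the mode $\phi+\pi/2$. Section S5 shows that the state is mode-intrinsically entangled **if and only if**

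$$
\eta<\eta_c=\tfrac12\,|\sin2\phi|\;|\coth r_A-\coth r_B| .\tag{10}
$$

For $\phi=\pi/4$ and in-quadrature squeezing ($r_Ar_B<0$) we always have $\eta_c>1$, so there is no loss threshold. For $\phi=\pi/4$ and in-phase squeezing of 2.3 dB and 1.7 dB, we find $\eta_c\approx0.66$.

For any $N$, a product of linear forms factorizes over a splitting exactly when each subtraction mode lies within one group. This gives a third consequence.

**Corollary 3.** *Let $\rho_G$ be fully squeezed, and let the losses be uniform with any $\eta<1$.*

1. *If two subtraction modes are neither parallel nor orthogonal, $\rho$ is mode-intrinsically entangled.*
2. *If the subtraction modes span all $N$ modes and cannot be divided into two mutually orthogonal sets, $\rho$ is not a mixture of biseparable states, even when the basis and the bipartition vary from term to term.*

## IV. Loss-independent detection of non-Gaussian entanglement

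### A. General witness

**Theorem 2.** *Let $\rho$ be a state of the form (6) outside $\mathrm{Sep}(\mathcal S)$.*

*(a) A linear inequality in finitely many moments (1), and hence finitely many homodyne settings, certifies that $\rho\notin\mathrm{Sep}(\mathcal S)$.*

*(b) If $\rho_G$ is fully squeezed and $\mathcal S_P$ is empty, the inequality can be taken in the form (4). Its violation is then the same for all compatible losses. This also holds for the states of Eq. (10) with $\eta_c>1$.*

The proof is in Section S4. For mode-intrinsic entanglement, one number measured in one basis thus excludes all bases and all their mixtures. The proof gives no bound on the order $d$, so we complement it with explicit constructions.

### B. Explicit witness for two parties

Consider independent, centred, squeezed inputs of any purity. With averages taken in $\rho_G$, define

$$
u=\frac{a_A}{\sqrt{\langle a_A^2\rangle}},\qquad v=\frac{a_B}{\sqrt{\langle a_B^2\rangle}},\qquad \kappa_I=\frac{\langle a_I^\dagger a_I\rangle}{|\langle a_I^2\rangle|}.
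$$

Squeezing means $0<\kappa_I<1$. Losses leave $\kappa_I$ unchanged, and $\kappa_I=\tanh|r_I|$ for a pure input. Let $h_k=\mathrm{He}_k/\sqrt{k!}$, and for even $\ell$ set

$$
\delta_\ell(u)=\sum_{k\le\ell}h_k(0)\,h_k(u).\tag{11}
$$

**Theorem 3.** *Let $n\ge1$ photons be subtracted, each in a mode that overlaps both $A$ and $B$. Choose $f_0=\delta_\ell(u)$, $g_0=\delta_\ell(v)$, $f_1=u^n$ and $g_1=v^n$, with even $\ell\ge3n$. Then*

$$
\mathcal R\ge \frac{c\,\kappa^{-\ell}}{(\ell+n)^n},\qquad\kappa=\max(\kappa_A,\kappa_B),\tag{12}
$$

*where $c>0$ depends neither on $\ell$ nor on the local losses.*

Section S6 gives the proof and the constant. Inequality (5) is therefore violated for all large $\ell$, with $\ell+1$ phases per party.

### C. Low-order examples and comparison

Much lower orders suffice at moderate squeezing. We write $\nu=\sinh^2r$ and give the calculations in Section S7.

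*One photon.* Take $\phi=\pi/4$ and $r_A=\pm r_B=r$. For the original choice of Ref. [21], namely $f_0=g_0=1$, $f_1=a_A$, $g_1=a_B$, we obtain

$$
\mathcal R_+=\frac{(\nu+1/2)^2}{3\nu^2+\nu},\qquad\mathcal R_-=\frac{1}{4(3\nu^2+\nu)} .\tag{13}
$$

These exceed 1 for $\nu<1/\sqrt8$ (4.9 dB) and $\nu<1/6$ (3.4 dB), respectively.

*Two photons in orthogonal modes.* Reference [7] singles out the state with $\phi_{1,2}=\pm\pi/4$, $r_A=-0.1$ and $r_B=-0.2$ as invisible to Gaussian criteria. The choice $f_0=\delta_2(u)$, $g_0=\delta_2(v)$, $f_1=g_1=1$ gives $\mathcal R>5$.

| State | Losses tolerated in Ref. [7] | Losses tolerated here | Phases per party |
|---|---|---|---|
| One photon, in phase | ≈15% | any below 100% | 2 (up to 4.9 dB) |
| One photon, in quadrature | ≈5% | any below 100% | 2 (up to 3.4 dB) |
| Two photons, orthogonal modes | ≈30% | any below 100% | 3 |

*Every mode basis.* Take one photon with $\phi=\pi/4$, $r_A=-r_B=r$ and $0<\nu\le1/20$. This range includes the value $r=0.2$ used in Refs. [7,10]. At any uniform loss, every orthonormal basis $(b_1,b_2)$, suitably ordered, violates one of the inequalities

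$$
|\langle b_1^\dagger b_2\rangle|^2\le\langle b_1^\dagger b_1b_2^\dagger b_2\rangle,\qquad
|\langle b_2^\dagger b_1b_2^2\rangle|^2\le\langle b_1^\dagger b_1b_2^\dagger b_2\rangle\langle b_2^{\dagger2}b_2^2\rangle .\tag{14}
$$

Both are instances of Eq. (5). Four phases per party in the laboratory basis determine them in all bases. This explicit test excludes separability in each basis, which is the notion certified in Ref. [9].

## V. Realistic detection and experimental implementation

Losses leave the witness unchanged but increase its statistical error. For a witness of order $d$ and transmission $t=1-\eta$, Eq. (2) gives an unbiased polynomial estimator with coefficients $O(t^{-d})$. The quadrature moments stay bounded as $t\to0$, so $O(t^{-2d})$ samples give a fixed significance.

As an illustration, take the in-phase single-photon state with $r=0.2$. Each party draws its phase uniformly from $\{0,\pi/3,2\pi/3\}$, and they compute

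$$
X=\cos(\theta_A-\theta_B)\,\xi_A\xi_B,\qquad Y=\tfrac14(\xi_A^2-1)(\xi_B^2-1).
$$

The means are $\mathrm{Re}\langle a_A^\dagger a_B\rangle$ and $\langle a_A^\dagger a_Aa_B^\dagger a_B\rangle$. By Eq. (5), $E=2\lambda\langle X\rangle-\langle Y\rangle-\lambda^2$ is nonpositive for separable states. For our state, $\lambda=t(\nu+1/2)$ gives $E=t^2(1/4-2\nu^2)$.

The variance bound of Section S7 shows that $E$ exceeds five standard errors with:

- $2.2\times10^4$ samples at 50% losses;
- $2.5\times10^5$ samples at 80% losses;
- $2.2\times10^6$ samples at 90% losses.

Even the last figure is within the range of sample sizes considered in Ref. [7].

The apparatus consists of phase-locked homodyne detectors, whose inefficiency counts as a local loss. False or multiphoton heralding events mix $\rho$ with another state. Since Eq. (4) is linear and strictly violated, a small enough admixture with finite moments is tolerated. By Eq. (3), the tolerated fraction does not depend on the subsequent compatible losses.

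## VI. Conclusions and outlook

We reduced the separability of photon-subtracted, fully squeezed Gaussian states to the factorization of a polynomial and a Gaussian separability problem. This decides entanglement for all independent single-mode Gaussian inputs, and mode-intrinsic entanglement for all two-mode Gaussian inputs. It also shows that the loss thresholds of Ref. [7] belong to the witness used there. The same detectors reveal the entanglement at any nonzero transmission.

Unlike the Fisher information, our witnesses do not certify a metrological gain. We have not bounded the order needed in Theorem 2, nor classified correlated inputs that are not fully squeezed with respect to a prescribed partition. It also remains open how much loss is compatible with entanglement that no Gaussian unitary, including active ones, can remove [10].

## Supplementary material

### S1. Zeros shared by all decompositions

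The Bargmann function of a vector is the entire function $F_\psi(z)=\langle0|e^{z\cdot a}|\psi\rangle$. On it, $a_j$ acts as $\partial/\partial z_j$ and $a_j^\dagger$ as multiplication by $z_j$. A vector factorizes over a splitting exactly when $F_\psi$ does, in the coordinates of the corresponding basis.

The kernel of a state is $K(z,z')=\langle0|e^{z\cdot a}\rho\,e^{\bar z'\cdot a^\dagger}|0\rangle$. The kernel $K_G$ of $\rho_G$ is the exponential of a quadratic polynomial in $(z,\bar z')$. The Husimi function has covariance matrix $V+\mathbb 1$, so with $\xi=2(\mathrm{Re}\,z,-\mathrm{Im}\,z)$

$$
\log K_G(z,z)=\tfrac14\,\xi^{\mathsf T}(V-\mathbb 1)(V+\mathbb 1)^{-1}\xi+\text{affine terms}.\tag{S1}
$$

For the state (6) there is a nonzero polynomial $R$ such that

$$
K=\mathcal N^{-1}P(\partial_z)\bar P(\partial_{\bar z'})K_G=R(z,\bar z')\,K_G.\tag{S2}
$$

Let $\rho_G$ be fully squeezed. The eigenvectors of $V$ with eigenvalue below 1 span a real $N$-dimensional subspace $L\subset\mathbb C^N$, on which the quadratic form in Eq. (S1) is negative definite. Two conjugate quadratures cannot both be squeezed, so $L\cap iL=\{0\}$ and $\mathbb C^N=L\oplus iL$.

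We say that an entire function $F$ *decays on $L$* if $|F|\le Ce^{q}$ on $\mathbb C^N$, for some real quadratic form $q$ that is negative definite on $L$. For such a function we define the entire function

$$
\hat F(k)=\int_LF(z)\,e^{-k\cdot z}\,dz,\qquad k\in\mathbb C^N .\tag{S3}
$$

A nonzero entire function cannot vanish on all of $L$. By Fourier uniqueness, $F\ne0$ therefore implies $\hat F\neq0$. Under a change of mode basis, $k$ transforms like $a$. The transform (S3) is a multimode form of the expansion of squeezed light in coherent states along a line, due to Janszky and Vinogradov [24].

**Lemma 1.** *Let $\rho=\int|\psi\rangle\langle\psi|\,d\mu$ be any decomposition. For almost every $\psi$, the function $F_\psi$ decays on $L$, and $\hat F_\psi$ vanishes on the complex zero set of $P$.*

*Proof.* Let $2q_0$ be the quadratic form in Eq. (S1). Choose $\epsilon>0$ such that $q_0+2\epsilon|z|^2$ is negative definite on $L$. By Eq. (S2), $K(z,z)e^{-2q_0-2\epsilon|z|^2}$ is integrable over $\mathbb C^N$. Since $K(z,z)=\int|F_\psi(z)|^2d\mu$, so is $|F_\psi|^2e^{-2q_0-2\epsilon|z|^2}$ for almost every $\psi$. The mean-value inequality on unit balls then gives $|F_\psi|\le C_\psi e^{q_0+2\epsilon|z|^2}$.

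Next, $\int|F_\psi(z)F_\psi(z')|\,d\mu\le\sqrt{K(z,z)K(z',z')}$ has Gaussian decay on $L\times L$. The same holds for $K_G$ and its derivatives. Because $L$ spans $\mathbb C^N$, each $\partial/\partial z_j$ acts on holomorphic functions as a complex combination of derivatives along $L$. Fubini's theorem and integration by parts give

$$
\int|\hat F_\psi(k)|^2d\mu=\frac{|P(k)|^2}{\mathcal N}\int_L\!\int_LK_G(z,z')\,e^{-k\cdot z-\overline{k\cdot z'}}\,dz\,dz' .
$$

The right-hand side vanishes when $P(k)=0$. We apply this to a countable dense subset of the zero set and use the continuity of $\hat F_\psi$. ∎

### S2. The transform preserves products

The subspace $L$ need not be aligned with the splitting, so the integral (S3) does not separate into one integral per group. Its value nevertheless factorizes.

**Lemma 2.** *Let $z=(z_1,\dots,z_p)$ be divided into blocks. If $F(z)=\prod_iF_i(z_i)$ is nonzero and decays on $L$, then $\hat F(k)=\prod_i\varphi_i(k_i)$ with nonzero entire functions $\varphi_i$.*

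*Proof.* Fix $\zeta$ with $F(\zeta)\ne0$. Freezing all blocks but one at $\zeta$ shows that $|F_i(z_i)|\le Ce^{c|z_i|^2}$.

*Step 1. There is a block-diagonal complex symmetric matrix $B$ such that $\mathrm{Re}\,z^{\mathsf T}Bz$ is positive definite on $L$.*

Suppose not. The restrictions of these forms to $L$ then make up a real linear space that misses the open cone of positive definite forms. By the separation theorem, a nonzero positive semidefinite covariance on $L$ annihilates this space. Let $Z\in L$ be a centred Gaussian vector with that covariance.

Then $\mathbb E[Z_iZ_i^{\mathsf T}]=0$ for each block, so $Z_i$ and $e^{i\theta}Z_i$ have the same distribution. The function $w\mapsto\log|F_i(\zeta_i+wZ_i)|$ is subharmonic on $\mathbb C$. Averaging over the phase gives, for all $s>0$,

$$
\mathbb E\log|F_i(\zeta_i+sZ_i)|\ge\log|F_i(\zeta_i)| .
$$

The expectations are well defined, because the growth bound makes the positive parts integrable. Summing over the blocks,

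$$
\log|F(\zeta)|\le\mathbb E\log|F(\zeta+sZ)|\le\log C+q(\zeta)+s^2\,\mathbb E\,q(Z).
$$

Since $\mathbb E\,q(Z)<0$, the right-hand side tends to $-\infty$. This is a contradiction.

*Step 2. A damped transform factorizes.* Define

$$
I_t(k)=\int_LF(z)\,e^{-k\cdot z-t\,z^{\mathsf T}Bz/2}\,dz .
$$

Write $L=A\mathbb R^N$ with $A$ an invertible complex matrix. The matrix $A^{\mathsf T}BA$ has a positive definite real part, so it is invertible. For $t>0$, the normalized complex weight $e^{-tz^{\mathsf T}Bz/2}dz$ therefore integrates polynomials by Wick's rule, with covariance

$$
A(tA^{\mathsf T}BA)^{-1}A^{\mathsf T}=(tB)^{-1}.
$$

This matrix is block diagonal. The normalized integral is thus multiplicative on products of polynomials in different blocks.

By Cauchy's estimates, all Taylor polynomials of $F_i(z_i)e^{-k_i\cdot z_i}$ are bounded by $C_ke^{c'|z_i|^2}$, with $c'$ independent of $k$. For $t$ above some $t_0$ independent of $k$, dominated convergence extends the multiplicativity to these functions. Hence $I_t(k)$ is a product over the blocks for $t>t_0$.

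*Step 3. The damping can be removed.* Choose $k^0$ with $\hat F(k^0)\ne0$. Let $k^{(i)}$ be $k^0$ with its $i$-th block replaced by $k_i$. For $t>t_0$, Step 2 gives

$$
I_t(k)\,I_t(k^0)^{p-1}=\prod_iI_t(k^{(i)}).
$$

Because $F$ decays on $L$, both sides are holomorphic in $t$ in a neighbourhood of $[0,\infty)$. The identity therefore holds at $t=0$, where $I_0=\hat F$. ∎

### S3. Proof of Theorem 1

*Part (a), from right to left.* Write $\rho_G=\int|\chi\rangle\langle\chi|\,d\mu$, where each $\chi$ factorizes over a splitting in $\mathcal S_P$. Almost every $\chi$ has finite moments of all orders, and $P(a)\chi$ factorizes over the same splitting. Hence $\rho\in\mathrm{Sep}(\mathcal S)$.

*Part (a), from left to right.* Write $\rho=\int|\psi\rangle\langle\psi|\,d\mu$ with product vectors $\psi$. By Lemmas 1 and 2, for almost every $\psi$ a nonzero product $\prod_i\varphi_i(k_i)$, taken over the splitting of $\psi$, vanishes on the zero set of $P$.

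Suppose that an irreducible factor $Q$ of $P$ depends on two variables $y,y'$ from different blocks. Then $Q$ does not divide $\partial_yQ\,\partial_{y'}Q$. By the Nullstellensatz, $Q$ has a zero at which both derivatives are nonzero. Near this point the zero set is a connected complex manifold, so one $\varphi_i$ vanishes identically on it.

At least one of $y,y'$ lies outside block $i$, and the equation $Q=0$ can be solved locally for that variable. The projection of the manifold onto block $i$ therefore contains an open set. This forces $\varphi_i\equiv0$, a contradiction. Thus $P$ factorizes over the splitting of $\psi$, and $\rho\in\mathrm{Sep}(\mathcal S_P)$.

It remains to pass from $\rho$ to $\rho_G$. Here we use the dominance of the Gaussian factor over the polynomial, as Ref. [17] does for positivity. For each $\zeta$ there are a vector $\gamma$ and a number $c_\zeta>0$ with

$$
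K_G(z+\zeta,z'+\zeta)=c_\zeta\, e^{\gamma\cdot z+\overline{\gamma\cdot z'}}K_G(z,z').
$$

The map $F(z)\mapsto e^{-\gamma\cdot z}F(z+\zeta)$ preserves factorization over every splitting. Applied to the decomposition of $\rho$, it produces the kernel $c_\zeta R(z+\zeta,\bar z'+\bar\zeta)K_G(z,z')$. This kernel represents a finite combination of the trace-class operators $a^{\dagger\mathbf j}\rho_Ga^{\mathbf k}$. Almost all transformed vectors are therefore normalizable, and the normalized operator lies in $\mathrm{Sep}(\mathcal S_P)$.

Take $\zeta=s\zeta_0$, where the top homogeneous part of $R$ is nonzero at $(\zeta_0,\bar\zeta_0)$. As $s\to\infty$, the polynomial $R(z+\zeta,\bar z'+\bar\zeta)/R(\zeta,\bar\zeta)$ tends to 1 coefficient by coefficient. The states converge to $\rho_G$ in trace norm, so $\rho_G\in\mathrm{Sep}(\mathcal S_P)$.

*Part (b).* Let $\Omega$ be the symplectic form, so that $V\ge i\Omega$. The matrix $\Pi=(\mathbb 1-i\Omega)/2$ is a projector of rank $N$. For $\epsilon>0$ set $H=V+\epsilon\mathbb 1-i\Omega>0$.

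By assumption, $H-2\Pi=V+\epsilon\mathbb 1-\mathbb 1$ has fewer than $N$ negative eigenvalues. Their number equals the number of eigenvalues of $2\Pi H^{-1}\Pi$ above 1. Some unit vector $e$ in the range of $\Pi$ thus satisfies $2e^\dagger H^{-1}e\le1$, that is, $H\ge2ee^\dagger$. Letting $\epsilon\to0$ along a subsequence gives such a vector with $V-i\Omega\ge2ee^\dagger$.

The real and imaginary parts of $e$ span the phase plane of one mode, and $2ee^\dagger$ is the restriction of $\mathbb 1-i\Omega$ to this plane. In a basis that ends with this mode, the inequality reads $V\ge i\Omega'\oplus\mathbb 1_2$. The real Schur complement

$$
V'=V_{11}-V_{12}(V_{22}-\mathbb 1)^{+}V_{21},
$$

where $+$ denotes the pseudoinverse, then satisfies $V'\ge i\Omega'$ and $V\ge V'\oplus\mathbb 1_2$. Hence $\rho_G$ is a mixture of displaced copies of a Gaussian state $\rho'\otimes|0\rangle\langle0|$. In each copy the last mode is coherent, and it remains a tensor factor after $P(a)$ is applied. ∎

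### S4. Proof of Theorem 2

*Part (a).* Suppose that no such inequality exists. By finite-dimensional convex separation, there are states $\sigma_d\in\mathrm{Sep}(\mathcal S)$ whose moment blocks of order $d$ are entrywise within $1/d$ of those of $\rho$. Their energies are bounded, so a subsequence converges in trace norm to some $\sigma\in\mathrm{Sep}(\mathcal S)$.

For any real linear combination of quadratures, the moments in $\sigma_d$ converge to those in $\rho$. The distribution in $\rho$ has Gaussian tails and is determined by its moments. Thus $\sigma$ and $\rho$ have the same quadrature distributions, so $\sigma=\rho$, a contradiction.

*Part (b).* We first turn the moment matrix into a state. The Bargmann kernel of $M(\sigma)$ is $\langle e^{\bar z'\cdot a^\dagger}e^{z\cdot a}\rangle_\sigma$. For $\rho_G$ this kernel is Gaussian, with diagonal

$$
\exp\left[\tfrac18\,\xi^{\mathsf T}(V-\mathbb 1)\xi+\text{linear terms}\right].
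$$

Let $\hat n$ be the total photon number. For small $\lambda>0$, the positive operator $\lambda^{\hat n}M(\rho_G)\lambda^{\hat n}$ has an integrable Gaussian Husimi function. It is therefore proportional to a Gaussian state $\tau_G$. Its kernel decays on $L$, so $\tau_G$ is fully squeezed by Eq. (S1). Differentiating the kernel shows that

$$
\tau\propto\lambda^{\hat n}M(\rho)\lambda^{\hat n}\propto P(a/\lambda)\,\tau_G\,P(a/\lambda)^\dagger
$$

is again a state of the form (6). By Theorem 1, $\tau\notin\mathrm{Sep}(\mathcal S)$ whenever $\tau_G\notin\mathrm{Sep}(\mathcal S_P)$. This is automatic if $\mathcal S_P$ is empty, and Section S5 checks it for $\eta_c>1$.

The Hahn–Banach theorem now gives a Hermitian operator $X$ with $\|X\|\le1$ that is nonnegative on product vectors and has $\mathrm{Tr}[X\tau]<0$. It remains to truncate it. Let $\Pi_d$ project on at most $d$ photons, take $d=Nm$, and define

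$$
X'=\Pi_dX\Pi_d+\epsilon\,\Pi_d+\epsilon^{-1}(\Pi_d-\Pi_m).
$$

Given a product vector $\psi$, truncate each of its factors at $m$ photons. The result $\psi'$ is a product vector, obtained from $\psi$ by a projector lying between $\Pi_m$ and $\Pi_d$. Hence $\|\psi'\|\le\|\Pi_d\psi\|$ and $\|\Pi_d\psi-\psi'\|\le\|(\Pi_d-\Pi_m)\psi\|$. Since $\langle\psi'|X|\psi'\rangle\ge0$,

$$
\langle\psi|\Pi_dX\Pi_d|\psi\rangle\ge-2\,\|\Pi_d\psi\|\,\|(\Pi_d-\Pi_m)\psi\| .
$$

It follows that $\langle\psi|X'|\psi\rangle\ge0$.

As $m\to\infty$, $\mathrm{Tr}[X'\tau]$ tends to $\mathrm{Tr}[X\tau]+\epsilon$, which is negative for small $\epsilon$. Finally, $\lambda^{\hat n}$ preserves product vectors, so $W=\lambda^{\hat n}X'\lambda^{\hat n}$ is the required witness. ∎

### S5. The critical loss

In the subtraction basis $(c_1,c_2)$, let the lossy covariance matrix have diagonal blocks $V_1,V_2$ and off-diagonal block $C$. Simon's criterion [1] states that the Gaussian state is separable if and only if

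$$
\Delta\equiv\det V+1-\det V_1-\det V_2+2\det C\ge0 .
$$

Both $\det V$ and $\det V_1+\det V_2+2\det C$ are invariant under changes of mode basis. Evaluating them in the input basis gives $\Delta=(D_A-1)(D_B-1)+4\det C$, where $D_I$ is the determinant for the lossy input $I$. Directly,

$$
D_I-1=4\eta(1-\eta)\sinh^2r_I,\qquad\det C=-(1-\eta)^2\sin^22\phi\,\sinh^2(r_A-r_B).
$$

Therefore

$$
\Delta=16(1-\eta)^2\sinh^2r_A\,\sinh^2r_B\;(\eta^2-\eta_c^2),
$$

which proves Eq. (10).

For the lossless Gaussian state one finds in the same basis

$$
|\langle c_1c_2\rangle|^2-\langle c_1^\dagger c_1\rangle\langle c_2^\dagger c_2\rangle=\sinh^2r_A\,\sinh^2r_B\;(\eta_c^2-1).
$$

If $\eta_c>1$, this gives $|\langle11|\tau_G|00\rangle|^2>\langle10|\tau_G|10\rangle\langle01|\tau_G|01\rangle$. The state $\tau_G$ then has a negative partial transpose, as needed in Section S4.

### S6. Proof of Theorem 3

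For polynomials in the annihilation operators, write $(f,g)=\langle f^\dagger g\rangle_{\rho_G}$. Wick's theorem gives $(e^{su-s^2/2},e^{s'u-s'^2/2})=e^{\kappa_A\bar ss'}$. Expanding in $\bar s$ and $s'$,

$$
(h_j(u),h_k(u))=\kappa_A^k\,\delta_{jk},\tag{S4}
$$

and likewise for $v$. Since annihilation operators commute, the ratio (5) in the state $\rho$ is

$$
\mathcal R=\frac{|(Pf_0g_1,Pf_1g_0)|^2}{\|Pf_0g_0\|^2\,\|Pf_1g_1\|^2}.\tag{S5}
$$

Write $P=\sum_jp_ju^jv^{n-j}$. The assumption on the subtraction modes means that $p_0p_n\ne0$.

The recursion $uh_k=\sqrt{k+1}\,h_{k+1}+\sqrt k\,h_{k-1}$ telescopes to

$$
u\,\delta_\ell(u)=\sqrt{\ell+1}\;h_\ell(0)\,h_{\ell+1}(u).
$$

For $1\le j\le n$, the polynomial $u^j\delta_\ell$ thus contains only $h_k$ with $\ell+2-j\le k\le\ell+j$. In this range, each multiplication by $u$ increases the Euclidean norm of the coefficients by at most a factor $2\sqrt{\ell+n}$. Using $|h_k(0)|\le1$ and Eq. (S4),

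$$
\|u^j\delta_\ell\|^2\le[4(\ell+n)]^j\kappa^{\ell+2-j},\qquad\|\delta_\ell\|^2\le\frac1{1-\kappa}.
$$

The triangle inequality gives

$$
\|Pf_0g_0\|^2\le\Big(\sum_j|p_j|\Big)^2\,\frac{[4(\ell+n)]^n\,\kappa^{\ell+2-n}}{1-\kappa}.\tag{S6}
$$

We turn to the numerator. For $\ell\ge3n$ and $1\le j\le n$, the polynomial $u^j\delta_\ell$ is orthogonal to all polynomials of degree at most $2n$. Only one term survives:

$$
J\equiv(Pf_0g_1,Pf_1g_0)=\bar p_0p_n\,(\delta_\ell,u^{2n})\,(v^{2n},\delta_\ell).
$$

Up to degree $\ell$, the functional $(\delta_\ell,\cdot)$ sends $h_k$ to $\kappa_A^kh_k(0)$. To this order it sends $e^{su}$ to $e^{(1-\kappa_A^2)s^2/2}$. Hence

$$
J=\bar p_0p_n\,[(2n-1)!!]^2\,(1-\kappa_A^2)^n(1-\kappa_B^2)^n\neq0 .
$$

Equation (12) follows with

$$
c=\frac{|J|^2\,(1-\kappa)\,\kappa^{n-2}}{4^n\big(\sum_j|p_j|\big)^2\,\|Pu^nv^n\|^2}.
$$

When $u$ and $v$ are defined from the lossy input, Eq. (7) leaves every $p_j$ and $\kappa_I$ unchanged. So $c$ does not depend on the losses. ∎

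### S7. Calculations for the examples

By Eq. (3), the ratios may be evaluated without losses.

*One photon.* Let $w_j=\langle a^{\dagger j}a^j\rangle$ for the squeezed vacuum. Wick's theorem with $|\langle a^2\rangle|^2=\nu(\nu+1)$ gives

$$
w_0=1,\qquad w_1=\nu,\qquad w_2=3\nu^2+\nu,\qquad w_3=15\nu^3+9\nu^2 .
$$

After the subtraction,

$$
\langle a_A^\dagger a_B\rangle=\frac{\nu\pm(\nu+1)}2,\qquad
\langle a_A^{\dagger j}a_A^ja_B^{\dagger k}a_B^k\rangle=\frac{w_{j+1}w_k+w_jw_{k+1}}{2\nu}.\tag{S7}
$$

This proves Eq. (13).

*Number of samples.* Averaging over the three phases turns $\xi^2$ into $1+2a^\dagger a$, and $(\xi^2-1)^2$ into $2+8a^\dagger a+6a^{\dagger2}a^2$. For $r=0.2$, Eq. (S7) gives

$$
\langle X^2\rangle\le1+2.33t+0.19t^2,\qquad4\langle Y^2\rangle\le1+4.65t+2.04t^2+0.81t^3+0.16t^4 .
$$

The single-sample standard deviation is at most $\Sigma=2\lambda\sqrt{\langle X^2\rangle}+\sqrt{\langle Y^2\rangle}$. The numbers in Section V are $25\Sigma^2/E^2$, rounded up.

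*Two photons.* Here $P\propto u^2-\beta v^2$ with $\beta=2\cosh0.2$. Set $y_I=\kappa_I^2$, so that $y_A=\tanh^20.1$ and $y_B=\tanh^20.2$. We use

$$
u^2=h_0+\sqrt2\,h_2,\qquad\delta_2=h_0-\tfrac1{\sqrt2}h_2,\qquad u^2\delta_2=-\tfrac3{\sqrt2}h_2-\sqrt6\,h_4 .
$$

By Eq. (S4), the three quantities in Eq. (S5) are

$$
\begin{aligned}
(Pf_0,Pg_0)&=-3y_A-3\beta^2y_B-\beta(1-y_A)(1-y_B)\approx-2.457,\\
\|Pf_0g_0\|^2&=(\tfrac92y_A+6y_A^2)(1+\tfrac12y_B)+\beta^2(\tfrac92y_B+6y_B^2)(1+\tfrac12y_A)-\tfrac92\beta y_Ay_B\approx0.814,\\
\|P\|^2&=1+2y_A+\beta^2(1+2y_B)-2\beta\approx1.426 .
\end{aligned}
$$

Thus $\mathcal R\approx5.2$.

*Every mode basis.* In the subtraction basis, the state is $c_1$ applied to a two-mode squeezed vacuum. It satisfies $\hat n_2=\hat n_1+1$. Let $m$ be the value of $\langle c_1c_2\rangle$ before the subtraction, so that $|m|^2=\nu(\nu+1)$. Wick's theorem gives

$$
\langle\hat n_1\rangle=2\nu,\qquad\langle c_1^{\dagger2}c_1^2\rangle=6\nu^2,\qquad\langle c_1c_2\rangle=2m,\qquad\langle\hat n_1c_1c_2\rangle=6\nu m .
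$$

The state is invariant under opposite phase shifts of $c_1$ and $c_2$. Up to phases and ordering, it is therefore enough to consider

$$
b_1=\cos\vartheta\,c_1+\sin\vartheta\,c_2,\qquad b_2=-\sin\vartheta\,c_1+\cos\vartheta\,c_2,\qquad y=\sin^2\vartheta\le\tfrac12 .
$$

With $w=y(1-y)$, expansion gives

$$
\begin{aligned}
|\langle b_1^\dagger b_2\rangle|^2&=w,\\
\langle b_1^\dagger b_1b_2^\dagger b_2\rangle&=6\nu^2+4\nu-12w\,\nu(\nu+1),\\
\langle b_2^{\dagger2}b_2^2\rangle&=6\nu^2(1+2w)+4\nu(1-y)(1+3y),\\
|\langle b_2^\dagger b_1b_2^2\rangle|^2&=4\nu(\nu+1)\,[3\nu(1-2y)+(1-y)(1-3y)]^2 .
\end{aligned}
$$

Suppose that the first inequality in Eq. (14) holds. Then $w\le(6\nu^2+4\nu)/(1+12\nu+12\nu^2)$. This bound increases with $\nu$ and is below $0.132$ at $\nu=1/20$, so $y<0.16$.

Divide the second inequality by $\nu^2(\nu+1)$. Its left-hand side becomes

$$
4\left[3\sqrt\nu\,(1-2y)+\frac{(1-y)(1-3y)}{\sqrt\nu}\right]^2 .
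$$

For $\nu\le1/20$ and $y\le0.16$, this decreases in both variables, so it is at least $80\times0.5388^2>23$. The right-hand side is at most

$$
\frac{6\nu+4}{\nu+1}\,\big[6\nu(1+2w)+4(1-y)(1+3y)\big]\le4.096\times5.354<22 .
$$

The second inequality is therefore violated. ∎
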